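\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern,hyperref}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wei}{\mathfrak{w}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cmso}{\ensuremath{\mathsf{CMSO}_2}}
\newcommand{\prob}[1]{$(\tw\le w,#1)$-\textsc{MWIS}}
\newcommand{\mwis}{\textsc{Max Weight Independent Set}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sparse induced subgraphs and induced matchings across cuts:\\
beyond tree-independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
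\maketitle

\begin{abstract}
We study the problem of finding a maximum-weight induced subgraph that has treewidth at most $w$ and satisfies a \cmso{} sentence $\psi$. Milani\v{c} and Rz\k{a}\.zewski solved it in polynomial time for graphs of bounded tree-independence number, and Bodlaender, Fomin, and Korhonen extended this to bounded induced matching treewidth.
We give an algorithm with running time $f(w,\psi)\cdot n^{\Oh(kw)}$ for graphs given with a decomposition of width $k$, where the width may be induced matching treewidth, mim-width, or one-sided mim-width. Under the Exponential Time Hypothesis the exponent is optimal, already for tree-independence number.
For the still more general decompositions of bounded sim-width we obtain quasipolynomial time, and polynomial time as soon as any fixed split graph or chain graph is excluded as an induced subgraph. Finally, we show that polynomial-time solvability for all values of sim-width is equivalent to its open special case of independent sets.
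\end{abstract}

\section{Introduction}

Courcelle's theorem~\cite{Courcelle} makes every property expressible in counting monadic second-order logic (\cmso) tractable on graphs of bounded treewidth. For dense graphs, a fruitful substitute is to bound the treewidth of the solution instead of that of the input. In the \prob{\psi} problem (for \emph{maximum-weight induced subgraph}), we are given a vertex-weighted graph $G$, and we look for a maximum-weight set $F$ such that $G[F]$ has treewidth at most $w$ and satisfies the \cmso{} sentence $\psi$. Special cases include \mwis, \textsc{Longest Induced Path}, and, by complementation, \textsc{Feedback Vertex Set} and \textsc{Even Cycle Transversal}.

Milani\v{c} and Rz\k{a}\.zewski~\cite{MR} proved a metatheorem of this kind for the \emph{tree-independence number}~\cite{DMS,Yolov}. Given a tree decomposition with independence number $k$, their algorithm finds an optimal $r$-colorable induced subgraph satisfying $\psi$ in time $f(k,r,\psi)\cdot n^{\Oh(kr)}$. Such a subgraph has treewidth less than $kr$. Lima et al.~\cite{Lima} replaced the chromatic number by the clique number, and conjectured that \prob{\psi} remains tractable for bounded \emph{induced matching treewidth}. Bodlaender, Fomin, and Korhonen~\cite{BFK} confirmed this, with running time $f(k,w,\psi)\cdot n^{\Oh(kw^2)}$. In another direction, Lokshtanov, Pilipczuk, and Rz\k{a}\.zewski~\cite{LPR} removed the factor depending on $k$ in the case of tree-independence number. Their running time is $n^{\Oh(k)}$, where the hidden constant depends on $w$ and $\psi$.

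A parallel line of research measures induced matchings across the cuts of a branch decomposition. It has produced, in increasing order of generality, \emph{mim-width}~\cite{Vatshelle}, \emph{one-sided mim-width} (o-mim-width)~\cite{BKR}, and \emph{sim-width}~\cite{KKST}. Sim-width is bounded whenever any of the other parameters mentioned so far is. Bergougnoux, Korhonen, and Razgon~\cite{BKR} solved \mwis{} and \textsc{Feedback Vertex Set} in time $n^{\Oh(k)}$ given a decomposition of o-mim-width $k$. They also solved the former problem in time $n^{\Oh(k\log^2 n)}$ for sim-width $k$, with no decomposition required. To our knowledge, whether it can be solved in polynomial time for bounded sim-width is open, even when a decomposition is given.

\subsection{Our results and relation to previous work}

Our first result (Theorem~\ref{thm:main}) solves \prob{\psi} in time
\[
f(w,\psi)\cdot n^{\Oh(kw)}
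\]
given a decomposition showing that the induced matching treewidth or the o-mim-width is at most $k$. The constant in the exponent is absolute, and $f$ does not depend on $k$. Compared with~\cite{BFK}, this lowers the exponent from $kw^2$ to $kw$ and removes the factor depending on $k$. Compared with~\cite{LPR}, it applies to two more general parameters. For mim-width there is a metatheorem for a different logic~\cite{BDJ}, but we know of no earlier polynomial-time algorithm for general $w$ and $\psi$. We also show that, under the Exponential Time Hypothesis (ETH), the exponent is optimal up to a constant factor for all $k\ge2$ and $w\ge1$, already for tree-independence number (Theorem~\ref{thm:lower}).

Our second set of results concerns graphs given with a decomposition of sim-width $k$ (Theorem~\ref{thm:sim}). Here we solve \prob{\psi} in time $f(w,\psi)\cdot n^{\Oh(kw^2\log n)}$. For fixed $k$, the time becomes polynomial if the input excludes, as an induced subgraph, an arbitrary fixed split graph or chain graph. This appears to be new even for \mwis. For comparison, a class has bounded tree-independence number if and only if it has bounded sim-width and excludes a complete bipartite graph, by a theorem of Niu and Wang~\cite{NW}. Thus the setting of~\cite{MR} corresponds to one particular family of excluded chain graphs.

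The natural goal is polynomial time for bounded sim-width with no excluded graph. We do not achieve this. We do prove that it is equivalent to the open question on \mwis{} recalled above (Corollary~\ref{cor:equiv}).

Our algorithms use representative sets of partial solutions together with small vertex covers of cuts, as in the algorithm for \textsc{Feedback Vertex Set} in~\cite{BKR}. They select representatives by linear algebra, as in~\cite{BCKN}. Further borrowed ideas are credited where they are used.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the definitions and two lemmas on sparse induced subgraphs. In Section~\ref{sec:dp} we reduce our problem to a question about a single cut. We answer that question for induced matching treewidth and o-mim-width in Section~\ref{sec:main}, which also contains the lower bound. Section~\ref{sec:sim} deals with sim-width.

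\section{Preliminaries}\label{sec:prelim}

Throughout, $G=(V,E)$ is a graph with $n\ge2$ vertices and weights $\wei:V\to\Q$. Arithmetic on weights has unit cost. The parameters $k,d,w$ are positive integers. For $S\subseteq V$ we put $N(S)=\bigcup_{v\in S}N(v)$; this set may intersect $S$. In particular, $e\subseteq N(e)$ for every edge $e$. A matching is \emph{induced} if no edge joins two of its edges. We write $R(\cdot,\cdot)$ for Ramsey numbers.

A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. A \emph{split graph} is one whose vertex set is the union of a clique and an independent set. The \emph{half graph of order $h$} has vertices $a_1,\dots,a_h,b_1,\dots,b_h$ and edges $a_jb_i$ for $j\ge i$. A \emph{chain graph} is an induced subgraph of a half graph.

\paragraph{Tree decompositions.}
A \emph{tree decomposition} of $G$ consists of a tree $T$ and \emph{bags} $\beta_t\subseteq V$ for $t\in V(T)$. Every edge must lie in a bag, and for every vertex, the nodes whose bags contain it must form a nonempty subtree. The \emph{independence number} of the decomposition is the largest size of an independent set inside a bag.

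For $W\subseteq V$, let $\mu_G(W)$ be the largest size of an induced matching of $G$ all of whose edges meet $W$. The \emph{induced matching width} of the decomposition is $\max_t\mu_G(\beta_t)$, which is at most its independence number. Minimizing these two quantities over all decompositions gives the tree-independence number and the induced matching treewidth. Tree decompositions in the input are assumed to have $n^{\Oh(1)}$ nodes.

\paragraph{Layouts.}
A \emph{cut} is a partition $(A,B)$ of $V$, and its \emph{cut edges} are the edges between $A$ and $B$. A \emph{layout}, or rooted branch decomposition, of $G$ is a rooted tree $T$ with leaf set $V$ in which each inner node has two children. A node $t$ defines the cut $(A_t,B_t)$, where $A_t$ is the set of leaves in the subtree of $t$.

A layout has \emph{sim-width} at most $k$ if, for each of its cuts, every induced matching of $G$ consisting of cut edges has at most $k$ edges. It has \emph{o-mim-width} at most $k$ if, for each of its cuts $(A,B)$, the same bound holds for matchings induced in $G-E(G[A])$, or it holds for matchings induced in $G-E(G[B])$. For \emph{mim-width} the edges on both sides are deleted, so o-mim-width is at most mim-width.

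\paragraph{Sparse sets.}
We work with a slightly more general problem, which has an additional parameter $d\le w$. A set $F\subseteq V$ is \emph{sparse} if $G[F]$ is $d$-degenerate. In that case $G[F]$ is $(d+1)$-colorable and has at most $d|F|$ edges. The set is \emph{feasible} if it is sparse, $\tw(G[F])\le w$, and $G[F]\models\psi$. To \emph{solve the problem} means to find a feasible set of maximum weight, or to report that there is none. Since graphs of treewidth at most $w$ are $w$-degenerate, the case $d=w$ is \prob{\psi}.

The following argument is standard; see, e.g.,~\cite{BFK}.

\begin{lemma}\label{lem:cover}
Let $H$ be a $d$-degenerate graph, and let $E'\subseteq E(H)$ contain no induced matching of $H$ with more than $k$ edges. Then some set of at most $8kd$ vertices meets every edge of $E'$.
\end{lemma}

\begin{proof}
Take a maximal matching in $E'$, say with $j$ edges. Its ends meet all edges of $E'$. They span at most $2jd$ edges of $H$, of which at most $j(2d-1)$ join distinct edges of the matching. By Tur\'an's theorem, the matching contains an induced matching of size at least $j/(4d-1)$. Hence $j\le4kd$.
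\end{proof}

Small vertex covers of all cuts imply small treewidth~\cite{Vatshelle}. We need a version that keeps the tree.

\begin{lemma}\label{lem:bags}
Let $T$ be a layout of sim-width at most $k$, let $\ell=8kd$, and let $b=3\ell(\ell+1)+1$. For every sparse set $F$, the graph $G[F]$ has a tree decomposition on the tree $T$ with bags of size at most $b$, such that $v\in\beta_v$ for all $v\in F$.
\end{lemma}

\begin{proof}
Let $e\in E(T)$. The \emph{$e$-neighbors} of $v\in F$ are its neighbors in $F$ that lie in the other component of $T-e$. Call $v$ \emph{$e$-big} if it has more than $\ell$ of them. Let $K_e$ consist of the vertices of $F$ that are $e$-big or have an $e$-neighbor that is not $e$-big. Then $K_e$ meets every edge of $G[F]$ whose ends are separated by $e$.

By Lemma~\ref{lem:cover}, these edges have a vertex cover $C$ of size at most $\ell$. All $e$-big vertices belong to $C$, and each vertex of $K_e\setminus C$ is an $e$-neighbor of a vertex of $C$ that is not $e$-big. Thus $|K_e|\le\ell+\ell^2$.

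Suppose that $e'$ lies on the path from the leaf $v$ to $e$. Every $e$-neighbor $u$ of $v$ is an $e'$-neighbor of $v$, and every $e'$-neighbor of such a vertex $u$ is an $e$-neighbor of $u$. Hence $v\in K_e$ implies $v\in K_{e'}$.

Let $\beta_t$ be the union of the sets $K_e$ over the edges $e$ incident with $t$, together with $t$ itself if $t\in F$. By the previous paragraph, the nodes whose bags contain $v\in F$ form a subtree containing the leaf $v$. For an edge $uv$ of $G[F]$, let $t$ be the last node on the path from $u$ to $v$ with $u\in\beta_t$. Either $t=v$, or the next edge $e$ of the path satisfies $u\notin K_e$ and hence $v\in K_e$. In both cases $u,v\in\beta_t$.
\end{proof}

\section{Dynamic programming and \texorpdfstring{\cmso}{CMSO2}}\label{sec:dp}

\subsection{\texorpdfstring{\cmso}{CMSO2}: types and signatures}

Formulas of \cmso{} quantify over vertices, edges, and sets of these. They can test equality, incidence, membership, and the size of a set modulo a constant. Being $d$-degenerate and having treewidth at most $w$ are both expressible (see~\cite{LA} for the latter). We may therefore fix a sentence $\phi$ such that $F$ is feasible if and only if $G[F]\models\phi$.

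A \emph{boundaried graph} is a graph in which some vertices, forming the \emph{boundary}, carry distinct labels. To \emph{glue} boundaried graphs, we take their disjoint union, identify vertices with equal labels, and merge parallel edges. We use the following standard facts; see~\cite{Courcelle,Bodlaender} and~\cite[Section~2]{LPR}.

\begin{proposition}\label{prop:types}
For a fixed sentence $\phi$, one can assign to boundaried graphs isomorphism-invariant \emph{types} with the following properties.
\begin{enumerate}
\item For each finite set of labels there are finitely many types.
\item The type determines whether the graph satisfies $\phi$.
\item The type of the result of gluing, forgetting a label, or injectively renaming labels is determined by the types of the arguments.
\item For fixed $w$ and a fixed set of labels, in linear time one can test whether a boundaried graph has treewidth at most $w$ and, if so, compute its type and a tree decomposition of width at most $w$.
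\end{enumerate}
\end{proposition}

Our boundaries will have size $\Oh(kd)$, for which there are too many types. We use the signatures of~\cite{LPR}, with a more economical encoding that keeps $w$ out of the exponent.

\begin{lemma}\label{lem:sig}
There is a constant $c=c(w,\phi)$ with the following property. Let $\ell\ge1$, and let $C$ be a set of at most $\ell$ vertices, each labeled by itself. To every graph $H$ with boundary $C$ and treewidth at most $w$ we can assign, in time $c|V(H)|^{\Oh(1)}$, one of at most $(c\ell)^\ell$ \emph{signatures}, so that graphs with equal signatures have equal types.
\end{lemma}

\begin{proof}
Compute a tree decomposition of $H$ of width at most $w$, on a rooted tree $S$ with at most two children per node. Mark the root and, for each $v\in C$, a node whose bag contains $v$. Let $Q$ be the closure of the marked set under lowest common ancestors, so $|Q|\le2\ell+1$. Let $S^*$ be the tree on $Q$ in which the parent of a node is its nearest proper ancestor in $Q$. Each node has at most two children in $S^*$.

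For $u\in Q$, let $S^u$ be the subtree formed by $u$ and those descendants that are reached from $u$ by a path with no inner node in $Q$. Its nodes in $Q$ are $u$ and the children of $u$ in $S^*$. Let $H_u$ be the subgraph induced by the bags of $S^u$. Its boundary is the union of the bags at the nodes of $Q$ in $S^u$, labeled by distinct integers from $\{1,\dots,3w+3\}$.

The trees $S^u$ cover $S$ and partition its edges. Two of them intersect only if their indices are adjacent in $S^*$, and then in a node of $Q$. Hence $H=\bigcup_uH_u$, and a vertex lying in several graphs $H_u$ is a boundary vertex of each. Moreover, the indices of the graphs containing a given vertex form a subtree of $S^*$.

The signature records:
\begin{itemize}
\item the shape of $S^*$ as an ordered rooted tree, and the type of each $H_u$;
\item for each edge $uu'$ of $S^*$, which labels of $H_u$ and $H_{u'}$ name the same vertex;
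\item for each $v\in C$, a node $u$ and a label naming $v$ in $H_u$.
\end{itemize}
These data specify how to build $H$ with boundary $C$ from the graphs $H_u$ by renaming, gluing, and forgetting. Thus they determine its type. The first two items take at most $c_0^{2\ell+1}$ values for some $c_0=c_0(w,\phi)$, and the third takes at most $((2\ell+1)(3w+3))^\ell$ values. The running time follows from Proposition~\ref{prop:types}.
\end{proof}

\subsection{Tests for cuts}

A \emph{test} of \emph{order} $\ell$ and \emph{dimension} $M$ for a cut $(A,B)$ is a pair of maps $\xi:2^A\to\{0,1\}^M$ and $\eta:2^B\to\Q^M$ with the following properties.
\begin{enumerate}
\item[(T1)] If $X\subseteq A$ and $Y\subseteq B$ are sparse and $\langle\xi(X),\eta(Y)\rangle\ne0$, then there is no edge between $X$ and $Y$.
\item[(T2)] Every sparse set $F$ has a subset $C$ of size at most $\ell$ such that $F'=F\setminus C$ satisfies $\langle\xi(F'\cap A),\eta(F'\cap B)\rangle\ne0$.
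\end{enumerate}
The test is \emph{efficient} if $\xi$ can be evaluated in time $(nM)^{\Oh(1)}$.

Most of our tests arise as follows. A \emph{container} for a cut is a set of vertices that spans no cut edge. Let $\cZ$ be an explicit list of containers such that every sparse set lies in a member of $\cZ$ after deleting at most $\ell$ vertices. Let $\xi(X)$ and $\eta(Y)$ indicate which members of $\cZ$ contain $X$ and $Y$, respectively. Their inner product counts the members containing $X\cup Y$. Hence they form an efficient test of order $\ell$ and dimension $|\cZ|$.

\begin{theorem}\label{thm:engine}
Suppose that we are given a layout of $G$ and, for each of its cuts, an efficient test of order $\ell\ge1$ and dimension at most $M$. Then the problem can be solved in time $f(w,\psi)\cdot(n^\ell M)^{\Oh(1)}$.
\end{theorem}

\begin{proof}
Let $c$ be as in Lemma~\ref{lem:sig}. Since $d\le w$, it is bounded in terms of $w$ and $\psi$. If $n<c$, we use brute force. So assume that $n\ge c$ and, without loss of generality, that $\ell\le n$.

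For a cut $(A,B)$ and families $\cR\subseteq\cA\subseteq2^A$, we say that $\cR$ \emph{represents} $\cA$ if the following holds. Whenever $X\in\cA$, $Y\subseteq B$, and $X\cup Y$ is feasible, there is $X'\in\cR$ such that $X'\cup Y$ is feasible and $\wei(X')\ge\wei(X)$. This relation is transitive.

\paragraph{Computing a small representative family.}
For each $C\subseteq V$ with $|C|\le\ell$, consider the sets $X\in\cA$ such that $C\cap A\subseteq X$, the set $X\cup C$ is sparse, and $\tw(G[X\cup C])\le w$. Group them by the signature of $G[X\cup C]$ with boundary $C$. Scan each group in order of nonincreasing weight. Keep $X$ if $\xi(X\setminus C)$ is not in the span of the vectors of the sets already kept from that group. Let $\cR$ consist of all kept sets. Then
\[
|\cR|\le(n+1)^\ell(c\ell)^\ell M\le n^{4\ell}M,
\]
and Gaussian elimination computes $\cR$ in time $f(w,\psi)\cdot(|\cA|n^\ell M)^{\Oh(1)}$.

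We check that $\cR$ represents $\cA$. Let $X\in\cA$ and $Y\subseteq B$ be such that $X\cup Y$ is feasible, and take $C\subseteq X\cup Y$ from (T2). Then $X$ lies in one of the groups for $C$. The vector $\xi(X\setminus C)$ is a linear combination of vectors $\xi(X'\setminus C)$ of kept sets $X'$ from this group with $\wei(X')\ge\wei(X)$. One of them has a nonzero inner product with $\eta(Y\setminus C)$; fix that set $X'$.

By (T1), neither $X\setminus C$ nor $X'\setminus C$ has a neighbor in $Y\setminus C$. Thus $G[X\cup Y]$ and $G[X'\cup Y]$ arise by gluing $G[Y\cup C]$, along $C$, to $G[X\cup C]$ and to $G[X'\cup C]$, respectively. The last two graphs have the same type. Hence $G[X'\cup Y]\models\phi$, as required.

\paragraph{Traversing the layout.}
Going bottom-up, we compute for each node $t$ a family $\cR_t$ that represents $2^{A_t}$. At a leaf $v$ we take $\{\emptyset,\{v\}\}$. If $t$ has children $t_1$ and $t_2$, then
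\[
\{X_1\cup X_2: X_1\in\cR_{t_1},\ X_2\in\cR_{t_2}\}
\]
represents $2^{A_t}$. Indeed, in a feasible set we can first replace the part in $A_{t_1}$ and then the part in $A_{t_2}$. We obtain $\cR_t$ by applying the procedure above to this family. At the root, we check each set for feasibility and return a heaviest feasible one, if there is any.
\end{proof}

\section{Induced matching treewidth and o-mim-width}\label{sec:main}

\subsection{An algorithm with exponent \texorpdfstring{$\Oh(kw)$}{O(kw)}}

\begin{theorem}\label{thm:main}
Let $G$ be given with a tree decomposition of induced matching width at most $k$, or with a layout of o-mim-width at most $k$. Then \prob{\psi} can be solved in time $f(w,\psi)\cdot n^{\Oh(kw)}$. If the solution is also required to be $d$-degenerate, where $d\le w$, then the time is $f(w,\psi)\cdot n^{\Oh(kd)}$.
\end{theorem}

We treat both kinds of input at once. A \emph{$k$-witness} for a cut consists of a spanning subgraph $G'$ of $G$ and a set $W\subseteq V$ with $\mu_{G'}(W)\le k$, such that every cut edge belongs to $G'$ and meets $W$.

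The next lemma adapts the ``basic signatures'' of~\cite{BFK}, which build on~\cite{Lima,Yolov}. It uses the fact that a graph with at most $n$ vertices and no induced matching of size $k+1$ has $n^{\Oh(k)}$ maximal independent sets~\cite{BY,Alekseev}. These can be listed with polynomial delay~\cite{TIAS}.

\begin{lemma}\label{lem:witness}
Given a $k$-witness for a cut, we can list in time $n^{\Oh(kd)}$ a family of containers such that every sparse set lies in one of them after deleting at most $8kd$ vertices.
\end{lemma}

\begin{proof}
Let $(G',W)$ be the witness. In this proof, adjacency, neighborhoods, and independence refer to $G'$. For every maximal independent set $S$ of $G'[W]$ and every $D\subseteq V\setminus W$ with $|D|\le k(d+1)$, put $S'=S\setminus N(D)$ and list the set
\[
Z(S,D)=S'\cup\bigl(V\setminus(W\cup N(S'))\bigr).
\]
No edge of $G'$ inside $Z(S,D)$ meets $W$, so $Z(S,D)$ is a container.

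Let $F$ be sparse. By Lemma~\ref{lem:cover}, there is $C\subseteq F$ with $|C|\le8kd$ such that no edge of $G'$ inside $F'=F\setminus C$ meets $W$. Extend $F'\cap W$ to a maximal independent set $S$ of $G'[W]$. Choose a minimal $D\subseteq F'\setminus W$ with
\[
N(D)\cap S=N(F'\setminus W)\cap S.
\]
By minimality, each $x\in D$ has a neighbor $p_x\in S$ with no other neighbor in $D$. As $x$ ranges over an independent subset of $D$, the edges $xp_x$ form an induced matching of $G'$, and each of them meets $W$. Since $D$ is $(d+1)$-colorable, it follows that $|D|\le k(d+1)$.

Finally, $F'\cap W\subseteq S'$, because $F'\cap W$ has no neighbor in $F'$. By the choice of $D$, no vertex of $F'\setminus W$ has a neighbor in $S'$. Thus $F'\subseteq Z(S,D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:witness} and Theorem~\ref{thm:engine}, it suffices to find a layout with a $k$-witness for each cut. In a layout of o-mim-width at most $k$, one of $(G-E(G[A]),A)$ and $(G-E(G[B]),B)$ is a $k$-witness for the cut $(A,B)$. Exhaustive search finds which one in time $n^{\Oh(k)}$.

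Now suppose that we are given a tree decomposition, and root it. For each $v\in V$, attach a new leaf, named $v$ and with bag $\{v\}$, to a node whose bag contains $v$. By duplicating nodes with their bags, ensure that each node has at most two children. Let $A_t$ be the set of new leaves in the subtree of $t$.

Consider an edge $uv$ with $u\in A_t$ and $v\notin A_t$. The subtrees of nodes containing $u$ and containing $v$ intersect, so their union contains the path between the leaves $u$ and $v$. This path passes through $t$, so $\beta_t$ meets $uv$. Thus $(G,\beta_t)$ is a $k$-witness for $(A_t,V\setminus A_t)$. Deleting the nodes with $A_t=\emptyset$ and suppressing the nodes with one child gives a layout and creates no new cut.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:engine} uses only that sparsity is hereditary and expressible in \cmso. Suppose that ``sparse'' is read as ``$r$-colorable'' and that the decomposition has independence number at most $k$. Then the single container $V\setminus\beta_t$ gives a test of order $kr$. Taking $w=kr$ recovers the running time $f(k,r,\psi)\cdot n^{\Oh(kr)}$ of~\cite{MR}.
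\end{remark}

\subsection{Optimality of the exponent}

Let $\psi_0$ be the first-order sentence saying that every vertex of degree at least two has a neighbor of degree one, and that no three vertices of degree at least two induce a path.

\begin{theorem}\label{thm:lower}
Assuming ETH, there is $\delta>0$ such that the following holds for all $k\ge2$, $w\ge1$, and $\gamma\ge2$. If \prob{\psi_0} can be solved in time $\Oh(n^\gamma)$ for unit-weight graphs given with a tree decomposition of independence number at most $k$, then $\gamma\ge\delta kw$. The same holds for graphs given with a layout of o-mim-width at most $k$.
\end{theorem}

\begin{proof}
Under ETH there is $\varepsilon>0$ such that $3$-colorability of $p$-vertex graphs cannot be decided in time $\Oh(2^{\varepsilon p})$~\cite{IPZ}. Let $J$ be a graph with $p$ vertices. Put $h=\lfloor k/2\rfloor$ and $s=h(w+1)\ge kw/3$. Partition $V(J)$ into sets $V_1,\dots,V_s$ of size at most $\lceil p/s\rceil$.

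We construct a graph $G$. For each side $j\in\{1,2\}$ and each $i\le s$, it has a \emph{group} of vertices $(j,i,\chi)$, one for each proper $3$-coloring $\chi$ of $J[V_i]$. On each side, divide the groups into $h$ \emph{blocks} of $w+1$ groups, and make the vertices of each block a clique. Join $(1,i,\chi)$ to $(2,i',\chi')$ if $i=i'$ and $\chi\ne\chi'$, or if $i\ne i'$ and $\chi\cup\chi'$ is not a proper coloring. Finally, for each group add a \emph{marker}, adjacent exactly to the vertices of that group.

Take one central bag containing all $2h\le k$ blocks, and one leaf bag for each group together with its marker. This tree decomposition has independence number at most $k$. For a layout, order the vertices with the markers last, and use the cuts given by prefixes and by single vertices. The vertices of a prefix that have neighbors outside it are covered by $2h$ cliques. Hence the o-mim-width is at most $k$.

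We claim that $J$ is $3$-colorable if and only if $G$ has a solution with at least $4s$ vertices. Given a coloring, select its restrictions in all $2s$ groups, and select all markers. Each component of the resulting graph is a clique on $w+1$ vertices with one pendant vertex attached to each. This graph has treewidth $w$ and satisfies $\psi_0$.

Conversely, a solution contains at most $w+1$ vertices of each block. If it has at least $4s$ vertices, then it contains all markers and exactly $w+1$ vertices of each block. Every selected group vertex has degree at least two, so its neighbor of degree one must be its marker. Therefore each group has exactly one selected vertex. By $\psi_0$, the selected group vertices induce a disjoint union of cliques. An edge between two blocks would thus give a clique on $2w+2$ vertices, which is impossible. Hence the selected colorings agree on the two sides and combine to a proper coloring of $J$.

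For fixed $k$ and $w$ we have $n=\Oh(3^{p/s})$. The construction and the assumed algorithm together take time $3^{3\gamma p/(kw)}p^{\Oh(1)}$. As $3\log_23<5$, we may take $\delta=\varepsilon/5$.
\end{proof}

The same proof works with the condition $\chi(G[F])\le w+1$ in place of the bound on treewidth. So the exponent $\Oh(kr)$ of~\cite{MR} is also optimal for $k,r\ge2$.

\subsection{Algorithmic consequences}

If $G$ has induced matching treewidth at most $k$, then a decomposition of induced matching width at most $8k$ can be computed in time $2^{\Oh(k^2)}n^{\Oh(k)}$ (see~\cite{DFGKM} and the discussion in~\cite{BFK}). This gives the following.

\begin{corollary}
On graphs of induced matching treewidth at most $k$, given without a decomposition, \prob{\psi} can be solved in time $f(w,\psi)\cdot2^{\Oh(k^2)}n^{\Oh(kw)}$. In particular, the time is quasipolynomial if $k$ is polylogarithmic in $n$.
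\end{corollary}

A layout with $k$-witnesses for all cuts has sim-width at most $k$. By Lemma~\ref{lem:bags}, every sparse set then induces a graph of treewidth less than $b$. Taking $w=b$ in Theorem~\ref{thm:main} removes the condition on treewidth.

\begin{corollary}
For inputs as in Theorem~\ref{thm:main}, a maximum-weight $d$-degenerate induced subgraph satisfying $\psi$ can be found, if one exists, in time $f(k,d,\psi)\cdot n^{\Oh(kd)}$.
\end{corollary}

For example, given a layout of mim-width $k$, weighted \textsc{Even Cycle Transversal} can be solved in time $n^{\Oh(k)}$, and a maximum-weight induced planar subgraph can be found in time $f(k)\cdot n^{\Oh(k)}$.

\section{Graphs of bounded sim-width}\label{sec:sim}

\begin{theorem}\label{thm:sim}
Let $G$ be given with a layout of sim-width at most $k$. Then \prob{\psi} can be solved
\begin{enumerate}
\item in time $f(w,\psi)\cdot n^{\Oh(kw^2\log n)}$;
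\item in polynomial time for fixed $k,w,\psi,H$, if $H$ is a split graph and $G$ is $H$-free;
\item in polynomial time for fixed $k,w,\psi,H$, if $H$ is a chain graph and $G$ is $H$-free.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:engine}, it suffices to construct a suitable test for each cut. In the next three subsections we fix a cut $(A,B)$ of the layout.

\subsection{A quasipolynomial-time algorithm}

A family of containers is \emph{separating} if every independent set of $G$ lies in one of its members.

\begin{lemma}\label{lem:colors}
A separating family $\cZ$ yields an efficient test of order $8kd$ and dimension at most $|\cZ|^{(d+1)^2}$.
\end{lemma}

\begin{proof}
For each array $(Z_{ij})_{0\le i,j\le d}$ of members of $\cZ$, form the set
\[
Z=\Bigl(A\cap\bigcup_i\bigcap_jZ_{ij}\Bigr)\cup\Bigl(B\cap\bigcup_j\bigcap_iZ_{ij}\Bigr).
\]
Any $a\in Z\cap A$ and $b\in Z\cap B$ lie in a common $Z_{ij}$, so $Z$ is a container.

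Let $F$ be sparse. By Lemma~\ref{lem:cover}, deleting at most $8kd$ vertices leaves a set $F'$ that spans no cut edge. Partition $F'$ into independent sets $I_0,\dots,I_d$. Each set $(I_i\cap A)\cup(I_j\cap B)$ is independent, so it lies in some $Z_{ij}\in\cZ$. The container formed from this array contains $F'$.
\end{proof}

The next lemma is a branching argument in the manner of Yannakakis~\cite{Yannakakis} and of~\cite{BKR}.

\begin{lemma}\label{lem:quasi}
A separating family can be listed in time $n^{\Oh(k\log n)}$.
\end{lemma}

\begin{proof}
Start with $Z=V$. If $Z$ spans no cut edge, output it. Otherwise, among the $m$ cut edges inside $Z$, greedily choose a maximal induced matching. It has at most $k$ edges, and each of the $m$ edges meets the neighborhood of one of its ends. So for some end $v$, the set $N(v)$ meets at least $m/(2k)$ of these edges. Recurse on $Z\setminus\{v\}$ and on $Z\setminus N(v)$.

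Every independent subset of $Z$ lies in one of these two sets. Both are smaller than $Z$, so the recursion has depth at most $n$. The second branch multiplies the number of cut edges by at most $1-1/(2k)$, so it is taken $\Oh(k\log n)$ times on any path. Hence the recursion has $n^{\Oh(k\log n)}$ leaves.
\end{proof}

Together with Lemma~\ref{lem:colors}, this proves the first part of Theorem~\ref{thm:sim}.

\subsection{Excluding a split graph}

A set system \emph{shatters} a set $U$ of points if every subset of $U$ is the intersection of $U$ with a member of the system. Its \emph{VC-dimension} is the largest size of a shattered set. We use three classical facts about finite set systems of VC-dimension at most $s$ (see~\cite{VC} and~\cite[Chapter~10]{Matousek}).
\begin{enumerate}
\item[(V1)] The members have at most $(j+1)^s$ distinct intersections with any set of $j$ points.
\item[(V2)] The dual system, in which points and sets exchange roles, has VC-dimension less than $2^{s+1}$.
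\item[(V3)] There is $m=m(s)$ with the following property. For every probability distribution on the points, there is a sequence of $m$ points in which the frequency of each member differs from its probability by at most $1/8$.
\end{enumerate}

Bousquet, Lagoutte, and Thomass\'e~\cite{BLT} used VC-dimension to separate cliques from independent sets in graphs excluding a split graph. We combine their approach with an induction on $k$ through majority votes, an idea familiar from sample compression~\cite{MY}.

\begin{lemma}\label{lem:vc}
Let $H$ be a split graph and let $G$ be $H$-free. There is $s=s(H,k)$ such that, for every independent set $I$, the system $\{N(x):x\in I\}$ has VC-dimension less than $s$.
\end{lemma}

\begin{proof}
Let $h=|V(H)|$, $r=\max(2h,3k+3)$, and $s=R(r,r)$. A shattered set of size $s$ contains a clique or an independent set $U$ of size $r$. Some vertex of $I$ is adjacent to all of $U$, so $U\cap I=\emptyset$.

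Suppose that $U$ is a clique. Identify the clique of $H$ with a subset $U'$ of $U$. Each subset of $U'$ equals $N(x)\cap U'$ for at least $2^{r-h}\ge h$ vertices $x\in I$. We can therefore complete $U'$ to an induced copy of $H$, a contradiction.

Suppose that $U$ is independent. Descend from the root of the layout, always to a child with the most leaves from $U$, until at most $2r/3$ of them remain. The resulting cut has at least $r/3\ge k+1$ vertices of $U$ on each side. Choose distinct $a_1,\dots,a_{k+1}\in U$ on one side and $b_1,\dots,b_{k+1}\in U$ on the other. Choose $x_i\in I$ with $N(x_i)\cap U=\{a_i,b_i\}$. The paths $a_ix_ib_i$ are disjoint, there are no edges between them, and each contains a cut edge. This contradicts the bound on sim-width.
\end{proof}

\begin{lemma}\label{lem:split}
For fixed $k$ and a fixed split graph $H$, if $G$ is $H$-free, then a separating family can be listed in polynomial time.
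\end{lemma}

\begin{proof}
Say that a vertex $x$ \emph{sees} an edge $e$ if $x\in N(e)$. For an independent set $I$, consider the system whose points are the cut edges and whose members are, for each $x\in I$, the set of cut edges seen by $x$. If it shatters $j$ edges, then the sets $N(x)$ have at least $2^j$ distinct intersections with the set of their ends. Lemma~\ref{lem:vc} and (V1) give $2^j\le(2j+1)^s$. Hence this system and, by (V2), its dual have VC-dimension bounded in terms of $H$ and $k$. Let $m=m(H,k)$ be given by (V3) for a common bound.

Let $U\subseteq V$ be such that every induced matching of cut edges inside $U$ has at most $j$ edges. By induction on $j$, we define a family $\cZ_j(U)$ of containers such that every independent subset of $U$ lies in one of them. If $U$ spans no cut edge, which is the case for $j=0$, let $\cZ_j(U)=\{U\}$. Otherwise, $\cZ_j(U)$ consists of the following sets.
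\begin{enumerate}
\item[(a)] All containers of the form $U\setminus N(S)$ with $S\subseteq U$ and $|S|\le m$.
\item[(b)] For every sequence $e_1,\dots,e_m$ of cut edges inside $U$, and every choice of $Z_i\in\cZ_{j-1}(U\setminus N(e_i))$, the set of vertices that belong to $Z_i$ for more than $m/2$ indices $i$.
\end{enumerate}
The recursion in (b) is legitimate, as $e_i$ extends every induced matching inside $U\setminus N(e_i)$. The sets in (b) are containers, because any two vertices of such a set lie in a common $Z_i$.

Let $I\subseteq U$ be independent; we may assume that it is nonempty. By the minimax theorem, one of the following two cases occurs.

\emph{Case 1: there is a distribution on $I$ under which every cut edge inside $U$ is seen with probability at least $1/4$.} By (V3) for the dual system, there is $S\subseteq I$ with $|S|\le m$ such that each of these edges is seen by a vertex of $S$. Then $U\setminus N(S)$ is a container of the form (a), and it contains $I$.

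\emph{Case 2: there is a distribution on the cut edges inside $U$ under which every $x\in I$ sees a random edge with probability at most $1/4$.} Apply (V3) to the system restricted to these edges. We obtain $e_1,\dots,e_m$ such that each $x\in I$ sees $e_i$ for at most $3m/8$ indices $i$. By induction, some $Z_i\in\cZ_{j-1}(U\setminus N(e_i))$ contains $I\setminus N(e_i)$. Each $x\in I$ then lies in $Z_i$ for at least $5m/8$ indices, so the corresponding set in (b) contains $I$.

Thus $\cZ_k(V)$ is separating. The largest number $z_j$ of sets listed for $\cZ_j(U)$ satisfies $z_0=1$ and $z_j\le(n+1)^m+n^{2m}z_{j-1}^m$. Since $k$ and $m$ are fixed, both the size of the family and the time to list it are polynomial.
\end{proof}

Together with Lemma~\ref{lem:colors}, this proves the second part of Theorem~\ref{thm:sim}.

\subsection{Excluding a chain graph}

In this case our test does not come from containers. We single out a bounded number of edges between two sparse sets and count them by an inner product. The product in the last step is the one used by Alon~\cite{Alon} for bipartite coverings.

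\begin{lemma}\label{lem:chain}
Suppose that $G$ has no induced half graph of order $h$, and let $r=(d+1)^2R(h,k+1)$. Then the cut has an efficient test of order $8kd$ and dimension at most $n^{2r}$.
\end{lemma}

\begin{proof}
Fix a linear order on $V$. Let $X\subseteq A$ and $Y\subseteq B$ be sparse. Call a cut edge $ab$ \emph{leading} if $a$ is the first neighbor of $b$ in $X$ and $b$ is the first neighbor of $a$ in $Y$. Let $\nu(X,Y)$ be the number of leading edges. If there is an edge between $X$ and $Y$, then $\nu(X,Y)\ge1$: take the first $a\in X$ with a neighbor in $Y$, and its first neighbor in $Y$.

We claim that $\nu(X,Y)<r$. Suppose not. The leading edges form a matching. After coloring $X$ and $Y$ properly with $d+1$ colors, we find $R(h,k+1)$ leading edges $a_ib_i$ such that the $a_i$ are pairwise nonadjacent and so are the $b_i$. Index them so that $a_1<a_2<\cdots$. For $i<j$ we have $a_ib_j\notin E$, since $a_j$ is the first neighbor of $b_j$ in $X$. Color each pair $i<j$ according to whether $a_jb_i\in E$. Ramsey's theorem gives an induced half graph of order $h$ or an induced matching of $k+1$ cut edges. Both are impossible, which proves the claim.

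Define $0/1$ vectors $x(X)$ and $y(Y)$, indexed by the cut edges $ab$ with $a\in A$. Let $x(X)_{ab}=1$ if $a$ is the first neighbor of $b$ in $X$, and let $y(Y)_{ab}=1$ if $b$ is the first neighbor of $a$ in $Y$. Then $\langle x(X),y(Y)\rangle=\nu(X,Y)$. Put
\[
\xi(X)=\bigotimes_{j=1}^r\bigl(1,x(X)\bigr),\qquad
\eta(Y)=\bigotimes_{j=1}^r\bigl(j,-y(Y)\bigr).
\]
The inner product of these vectors is $\prod_{j=1}^r(j-\nu(X,Y))$. For sparse $X$ and $Y$, it is nonzero if and only if there is no edge between $X$ and $Y$. This gives (T1) and, by Lemma~\ref{lem:cover}, also (T2). The dimension is at most $(1+|E|)^r\le n^{2r}$.
\end{proof}

A graph that excludes a chain graph also excludes some half graph. This completes the proof of Theorem~\ref{thm:sim}.

\subsection{A reduction to independent sets}

Munaro and Yang~\cite{MunaroYang} reduced independent packing problems to \mwis{} while preserving sim-width. We show that every problem of our family admits such a reduction, at the price of a bounded increase in sim-width.

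\begin{theorem}\label{thm:reduction}
For all $k$ and $w$ there is $k'$ such that the following holds for every $\psi$. The \prob{\psi} problem on graphs given with a layout of sim-width at most $k$ reduces in polynomial time to \mwis{} on graphs given with a layout of sim-width at most $k'$.
\end{theorem}

\begin{proof}
Let $T$ be the layout of $G$, let $d=w$, and take $b$ from Lemma~\ref{lem:bags}. Consider sets $\beta_t\subseteq V$ of size at most $b$, for $t\in V(T)$, that satisfy the following condition.
\begin{itemize}
\item[($*$)] If $v\in\beta_t$ and $t\ne v$, then $v\in\beta_{t'}$, where $t'$ is the neighbor of $t$ on the path to the leaf $v$.
\end{itemize}
Put $F=\{v:v\in\beta_v\}$. Then $F$ is the union of the bags, and the nodes containing a given vertex of $F$ form a subtree.

Let $G_t$ be the union of the graphs $G[\beta_s]$ over the nodes $s$ in the subtree of $t$. Give it the boundary $\beta_t$, labeled $1,2,\dots$ according to a fixed order on $V$, and let $\tau_t$ be its type. By Proposition~\ref{prop:types}, $\tau_t$ can be computed from $\beta_t$ and the bags and types of the children of $t$. We call this the \emph{transition rule}. If every edge of $G[F]$ lies in a bag, then the graph $G_t$ at the root is $G[F]$.

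\paragraph{The construction.}
The new graph $G^*$ has a clique $K_t$ of \emph{states} for each node $t$ of $T$. A state at $t$ specifies a bag and a type for $t$ and for each child of $t$. These must obey the transition rule, and condition ($*$) along the edges to the children. At the root, the type must imply $\phi$. A state at a leaf $v$ whose bag contains $v$ also specifies a \emph{pointer} $(s,P)$. Here $s$ is a node on the path from $v$ to the root, $v\in P\subseteq V$, and $|P|\le b$; if $s=v$, then $P$ must be the bag of the state. We add edges between the following pairs of states.
\begin{enumerate}
\item[(E1)] A state at a node and a state at its child that disagree on the bag or the type of the child.
\item[(E2)] A state at a leaf $v$ with pointer $(s,P)$, and a state at a node $t\ne v$ of the path from $v$ to $s$, if the latter has $v\notin\beta_t$, or if $t=s$ and it has $\beta_t\ne P$.
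\item[(E3)] States at leaves $u$ and $v$ with pointer sets $P_u$ and $P_v$, if $uv\in E$, $v\notin P_u$, and $u\notin P_v$.
\end{enumerate}
Every state has weight $L=1+2\sum_v|\wei(v)|$, except that a state at a leaf $v$ with a pointer has weight $L+\wei(v)$. The construction takes polynomial time.

\paragraph{Correctness.}
Call an independent set of $G^*$ \emph{full} if it meets every $K_t$. By the choice of $L$, each full set is heavier than each independent set that is not full.

By (E1), a full set describes bags satisfying ($*$), together with their true types. By (E2), each pointer set is one of these bags. By (E3), every edge of $G[F]$ then lies in a bag. So $F$ is feasible, and the full set has weight $L|V(T)|+\wei(F)$.

Conversely, let $F$ be feasible, and take the decomposition from Lemma~\ref{lem:bags}. Let the pointer of $v\in F$ consist of the highest node whose bag contains $v$, together with that bag. If $u,v\in F$ are adjacent, then their subtrees intersect, so the lower of their two highest nodes belongs to both. The resulting states therefore form a full independent set of weight $L|V(T)|+\wei(F)$. In particular, if some $K_t$ is empty, then there is no feasible set, so we may assume that all these cliques are nonempty.

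\paragraph{The layout of $G^*$.}
We build it bottom-up. For a leaf $v$ of $T$, take any layout of $K_v$. For an inner node $t$, first join the layouts built for its two children under a new node, and then join the result with any layout of $K_t$.

An induced matching has at most one edge meeting any given clique. Hence it suffices to consider the cuts in which one side consists of all states in the subtree of some node $t$, with or without $K_t$. Take an induced matching of cut edges, and discard the edge meeting $K_t$, if there is one. The remaining edges are of the kinds (E2) and (E3), and their ends are states at pairwise distinct nodes.

Each edge of the kind (E2) joins a state at a leaf $v_i$ below $t$ to a state $\sigma_i$ at a proper ancestor $t_i$ of $t$. Let $t_1$ be the lowest of these ancestors. For $i\ne1$, the node $t_1$ lies on the path from $v_i$ to its pointer node, and the state at $v_i$ is not adjacent to $\sigma_1$. So $v_i$ belongs to the bag that $\sigma_1$ specifies for $t_1$. Hence there are at most $b+1$ such edges.

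Suppose that there are $j$ edges of the kind (E3). They correspond to a matching of $j$ cut edges of $(A_t,B_t)$ in $G$. By (E3), any edge of $G$ between two edges of this matching joins a vertex to a member of its pointer set. There are at most $2jb$ such edges. By Tur\'an's theorem, the matching contains an induced matching of $G$ of size at least $j/(4b+1)$, so $j\le k(4b+1)$.

Altogether, we may take $k'=k(4b+1)+b+2$.
\end{proof}

As \mwis{} is itself a special case of \prob{\psi}, we obtain the following.

\begin{corollary}\label{cor:equiv}
For graphs given with a layout of sim-width at most $k$, the following statements are equivalent.
\begin{enumerate}
\item \mwis{} is solvable in polynomial time for every fixed $k$.
\item \prob{\psi} is solvable in polynomial time for all fixed $k$, $w$, and $\psi$.
\end{enumerate}
\end{corollary}

We leave open whether these statements hold. By Theorem~\ref{thm:sim}, a hereditary class on which they fail must contain all split graphs and all chain graphs.

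\end{document}
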